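\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Scalar condensation and hairy rotating anti-de Sitter black holes\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Rotating anti-de Sitter black holes can be unstable against the axisymmetric condensation of an uncharged free scalar field. We determine exactly for which scalar masses this happens, in every dimension $d\ge4$ and allowing arbitrary angular momenta. Some black hole is unstable if, and only if, the dual operator has dimension below an explicit value $\Delta_*(d)$, equal to $\sqrt6$ for Kerr-AdS and to $3$ in five dimensions. We then prove that rotating black holes with scalar hair branch off the vacuum family for every operator dimension between $(d-1)/2$ and $\Delta_*$, apart from a discrete set. Such solutions were previously known numerically, in five dimensions with equal angular momenta.
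\end{abstract}

\tableofcontents

\section{Introduction}

A scalar field with negative mass squared is harmless in anti-de Sitter space as long as it obeys the Breitenlohner-Freedman (BF) bound \cite{BF}. Outside a cold black hole this protection can fail, because the $AdS_2$ throat of an extreme horizon has a BF bound of its own, which may be more restrictive. The mechanism emerged from the study of holographic superconductors \cite{Gubser,HHH}, and it does not require the scalar to be charged.

Dias, Monteiro, Reall and Santos \cite{DMRS} observed that rotation can replace the charge of the black hole. For five-dimensional black holes with equal angular momenta, they located the onset of the instability and constructed some of the resulting hairy solutions, both numerically. For Kerr-AdS they found the onset but left the nonlinear problem open. Extending an energy argument of Holzegel \cite{Holzegel}, they also derived a sharp stability bound for extreme black holes with equal angular momenta in odd dimensions. The linear mechanism has since been put on a firm footing \cite{DR,HW,HI}, and the five-dimensional numerical solutions have been given electric charge \cite{BH}. As far as we know, two basic questions have remained unanswered. For which masses does condensation occur somewhere in the full Myers-Perry-AdS family? Can the hairy black holes be shown to exist, in particular in four dimensions?

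We answer the first question completely for the standard boundary condition. Let $\Delta\ge(d-1)/2$ be the dimension of the operator dual to the scalar. Some black hole is unstable if, and only if, $\Delta<\Delta_*$, where
\begin{equation}\label{Dstar}
\Delta_*=\frac{d-1}{2}+\sqrt{\frac{(d-1)(d-3)}{8}}\quad(d\text{ odd}),\qquad
\Delta_*=\frac12\sqrt{(d-1)(3d-4)}\quad(d\text{ even}).
\end{equation}
For $d=4,5,6,7$ this gives $\sqrt6$, $3$, $\sqrt{70}/2$ and $3+\sqrt3$. The odd-dimensional value is the large black hole limit of the near-horizon bound in Ref.~\cite{DMRS}. What is new there is that no choice of temperature or of unequal angular momenta enlarges the window. In even dimensions the near-horizon geometry is inhomogeneous, and we are not aware of an earlier determination of the threshold.

Our main result concerns the second question. For every $d\ge4$, and every $\Delta$ in the open interval $((d-1)/2,\Delta_*)$ outside a discrete set, we prove that rotating hairy black holes exist. They have as many parameters as the vacuum family. The scalar is real, free, minimally coupled and time independent, and it has no source at infinity.

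The closest existence theorems are the following. Zheng \cite{Zheng} constructed static, spherically symmetric hairy black holes branching from Reissner-Nordstr\"om-AdS. Chodosh and Shlapentokh-Rothman \cite{CSR} constructed asymptotically flat rotating solutions with a complex, time-periodic scalar. Chru\'sciel, Delay and Klinger \cite{CDK1} constructed stationary AdS black holes close to a static one, with matter switched on by boundary data. We borrow their use of complex metrics, but their perturbative setting does not reach the black holes of interest here. These rotate rapidly, and their complex Euclidean equations need not be elliptic. We shall show that the linearized equations are nevertheless Fredholm on stationary axisymmetric fields. Analyticity then carries invertibility from Schwarzschild-AdS to almost all of the rotating family.

The nonlinear theorem has limitations. It is local in the amplitude of the scalar. It does not identify the exceptional values of $\Delta$, or decide whether there are any, and it does not cover saturation of the BF bound, the case treated numerically in Ref.~\cite{DMRS}. We make no claim about the entropy or the dynamical stability of the hairy solutions.

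Section~\ref{sec:cond} sets up the problem and states the two theorems. Section~\ref{sec:lin} establishes the instability, and Section~\ref{sec:hair} constructs the hairy black holes. Section~\ref{sec:stab} proves stability for $\Delta\ge\Delta_*$. The Appendix supplies a property of Schwarzschild-AdS needed in Section~\ref{sec:hair}.

\section{Scalar condensation}\label{sec:cond}

We set the AdS radius to one and write $n=d-1$. With the normalization of Ref.~\cite{DMRS}, the equations of motion are
\begin{equation}\label{EKG}
R_{ab}+n\,g_{ab}=\frac12\,\partial_a\Phi\,\partial_b\Phi+\frac{\mu^2\Phi^2}{2(d-2)}\,g_{ab},\qquad \nabla^2\Phi=\mu^2\Phi .
\end{equation}
We put $\mu^2=\Delta(\Delta-n)$ with $\Delta\ge n/2$, and $\delta=n-\Delta$. The two possible fall-offs of $\Phi$ are $r^{-\delta}$ and $r^{-\Delta}$, and we always impose the second. A black hole has $N=\lfloor n/2\rfloor$ rotation angles. A field is called axisymmetric if it is independent of all of them.

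Even and odd dimensions can be treated together by defining
\begin{equation}
\theta=\begin{cases}1&d\text{ odd},\\ 1/2&d\text{ even},\end{cases}\qquad q=N+1=\frac n2+\theta,\qquad x_*=\frac{2\theta}{n}.
\end{equation}
Eq.~\eqref{Dstar} says that $\delta_*=n-\Delta_*$ is the smaller root of
\begin{equation}\label{dstar}
2\delta-x_*\delta^2=q/2 .
\end{equation}
We shall need the bounds
\begin{equation}\label{dbound}
\delta_*\le n/4\quad(d\text{ odd}),\qquad \delta_*\le 3n/16\quad(d\text{ even}),
\end{equation}
which on squaring reduce to $n\ge4$ and $23n\ge64$ respectively. In particular $\delta_*<N$.

\begin{theorem}\label{thm1}
Let $d\ge4$. If $n/2\le\Delta<\Delta_*$, there is a non-empty open set of non-extreme Myers-Perry-AdS black holes on which the Klein-Gordon equation has exponentially growing axisymmetric solutions of finite energy. If $\Delta\ge\Delta_*$, the energy of axisymmetric fields is positive definite on every Myers-Perry-AdS black hole, extreme or not. There are then no such growing solutions, and no non-extreme black hole carries a normalizable, time-independent axisymmetric solution.
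\end{theorem}

Let $\cP$ be the $(N+1)$-dimensional space of non-extreme Myers-Perry-AdS black holes. For $\Delta>n/2$, let $\cC_\Delta\subset\cP$ be the threshold of instability: the set of black holes carrying a positive, normalizable, time-independent axisymmetric solution of $\nabla^2\Phi=\mu^2\Phi$. We call $p_0\in\cC_\Delta$ a \emph{branch point} if $\cC_\Delta$ is an analytic hypersurface near $p_0$ and there is a family of smooth solutions $(g,\Phi)$ of \eqref{EKG}, depending analytically on $(p',\epsilon)\in\cC_\Delta\times\R$ near $(p_0,0)$, with the following properties.
\begin{enumerate}
\item[(i)] At $\epsilon=0$ the solution is the vacuum black hole $p'$, with $\Phi=0$.
\item[(ii)] Each solution is stationary and axisymmetric, with non-zero angular momentum. It is smooth up to and including a bifurcate Killing horizon of topology $S^{d-2}$.
\item[(iii)] The metric differs from a Myers-Perry-AdS metric by $O(r^{-\sigma})$ for every $\sigma<d-1$, in an orthonormal frame adapted to the slices of constant $t$.
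\item[(iv)] For $\epsilon\ne0$, the function $r^{\Delta}\Phi/\epsilon$ lies between two positive constants.
\end{enumerate}

\begin{theorem}\label{thm2}
Let $d\ge4$ and $n/2<\Delta<\Delta_*$.
\begin{enumerate}
\item[(a)] The threshold $\cC_\Delta$ contains a branch point, except possibly for a set of $\Delta$ with no accumulation point in $(n/2,\Delta_*)$.
\item[(b)] For all but countably many $\Delta$, every point of an open dense subset of $\cC_\Delta$ is a branch point.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm1}, $\cC_\Delta$ is empty for $\Delta\ge\Delta_*$, so the upper end of the range is optimal.

\section{Rotating black holes with arbitrary angular momenta}\label{sec:lin}

\subsection{Introduction}

In a frame that does not rotate at infinity, the Myers-Perry-AdS metric \cite{Carter,HHT,GLPP,GPP} is
\begin{align}\label{MP}
ds^2={}&-(1+x)W dt^2+\frac{2M}{U}\Big(Wdt-\sum_i\frac{a_i\nu_i^2d\phi_i}{\Xi_i}\Big)^2+\frac{U\,dr^2}{V-2M}\nonumber\\
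&+\sum_i\frac{x+a_i^2}{\Xi_i}\,(d\nu_i^2+\nu_i^2d\phi_i^2)-\frac{1}{(1+x)W}\Big(\sum_i\frac{x+a_i^2}{\Xi_i}\,\nu_id\nu_i\Big)^2 ,
\end{align}
where $x=r^2$, $\Xi_i=1-a_i^2>0$, $\sum_i\nu_i^2=1$ and
\begin{equation}
W=\sum_i\frac{\nu_i^2}{\Xi_i},\qquad V=x^{-\theta}(1+x)\prod_{i=1}^N(x+a_i^2),\qquad U=\frac{xV}{1+x}\sum_i\frac{\nu_i^2}{x+a_i^2}.
\end{equation}
For odd $d$ the sums run over $1\le i\le N$. For even $d$ there is a further direction cosine $\nu_{N+1}\in[-1,1]$, which has $a_{N+1}=0$ and no associated angle. The volume element is a constant multiple of $U\,dt\,dx\,d\Omega$, where $d\Omega$ is the round measure on $S^{d-2}$.

We label the black holes by $p=(x_+,a_1,\dots,a_N)$, where $x_+=r_+^2>0$ and $2M=V(x_+)$. Since $xV_x/V$ increases with $x$, the surface $x=x_+$ is the outer horizon precisely when $V_x(x_+)\ge0$, that is,
\begin{equation}\label{sub}
\frac{x_+}{1+x_+}+\sum_{i=1}^N\frac{x_+}{x_++a_i^2}\ \ge\ \theta .
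\end{equation}
Equality gives the extreme solutions and strict inequality defines $\cP$. The set $\cP$ is open. It is connected because the $|a_i|$ can be decreased to zero without leaving it.

The $(t,\phi_i)$ block of \eqref{MP} is a diagonal matrix plus a matrix of rank one. Inverting it gives the lapse $\cN$ and the frame-dragging velocities $\omega^i$,
\begin{equation}\label{lapse}
\cN^2=\frac{(1+x)WY}{1+Y},\qquad \omega^i=\frac{a_i(1+x)}{(x+a_i^2)(1+Y)},\qquad Y=\frac{(1+x)U(V-2M)}{2MVW}.
\end{equation}
The angular velocities of the horizon are $\Omega_i=\omega^i(x_+)$, and the surface gravity is $\kappa=r_+(1+x_+)V_x(x_+)/(2M)$.

\subsection{The energy of axisymmetric fields}

Let $L$ denote the wave operator acting on functions of $x$ and the $\nu_i$ alone. For axisymmetric fields the Klein-Gordon equation reads $\partial_t^2\Phi+\cN^2(-L+\mu^2)\Phi=0$. Its spatial operator is symmetric with respect to $\cN^{-2}U\,dx\,d\Omega$, and has the quadratic form
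\begin{equation}
\cE[\Phi]=\int\Big(\frac{4x(V-2M)}{U}\,\Phi_x^2+|D\Phi|^2+\mu^2\Phi^2\Big)U\,dx\,d\Omega ,
\end{equation}
where $D$ is the gradient along the surfaces of constant $t$ and $r$. We take $\Phi$ to be smooth and to vanish at large $r$.

The parameter $M$ enters $L$ only through the radial term. Hence $L=L_0-(8M/U)\,\partial_x x\,\partial_x$, where $L_0$ is the operator for $M=0$, which is pure AdS. The usual global radius $\varrho$ of that space satisfies $1+\varrho^2=(1+x)W$. Consider, for $0<\delta\le n/2$, the function
\begin{equation}
f=(1+\varrho^2)^{-\delta/2}=(1+x)^{-\delta/2}\,W^{-\delta/2}.
\end{equation}
In global coordinates one finds $(-L_0+\mu^2)f=\delta^2f/(1+\varrho^2)$. Adding the term proportional to $M$ gives
\begin{equation}
\frac{(-L+\mu^2)f}{f}=\frac{\delta^2}{(1+x)W}-\frac{2M}{U}\,\frac{2\delta-\delta^2x}{(1+x)^2}.
\end{equation}
Now write $\Phi=fu$ and integrate by parts. There is no term at the horizon, since $V=2M$ there. The result is
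\begin{equation}\label{identity}
\cE[\Phi]=2M\int W^{-\delta}\,\cI[u]\,d\Omega+\int\Big(f^2|Du|^2+\frac{\delta^2\Phi^2}{(1+x)W}\Big)U\,dx\,d\Omega ,
\end{equation}
where, at each fixed point of the sphere,
\begin{equation}
\cI[u]=\int_{x_+}^\infty(1+x)^{-\delta}\Big(4xG\,u_x^2-\frac{2\delta-\delta^2x}{(1+x)^2}\,u^2\Big)dx,\qquad G=\frac{V}{2M}-1 .
\end{equation}
The only possible negative contribution to \eqref{identity} comes from $\cI$, whose coefficients do not involve the angles.

That contribution is confined to $x<2/\delta$, where $\cN$ is bounded, so the spatial operator is bounded below. Its Friedrichs extension implements our boundary condition. By the spectral theorem, exponentially growing solutions of finite energy exist if $\cE$ is negative on some function supported outside the horizon, and do not exist if $\cE\ge0$ \cite{Wald}.

It is convenient to introduce $s$ and $\eta$ by $1+x=(1+x_+)e^s$ and $\eta=e^s-1$. With $m=1+\delta$,
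\begin{equation}\label{Is}
\cI[u]=(1+x_+)^{-m}\int_0^\infty e^{-ms}\big(4xG\,u_s^2-(2\delta-\delta^2x)\,u^2\big)\,ds ,
\end{equation}
and
\begin{equation}\label{Geta}
1+G=(1+k\eta)^{-\theta}(1+\eta)\prod_{i=1}^N(1+k_i\eta),\qquad k=\frac{1+x_+}{x_+},\qquad k_i=\frac{1+x_+}{x_++a_i^2}\ge1 .
\end{equation}
Condition \eqref{sub} becomes $1+\sum_ik_i\ge\theta k$. The value $x_+=x_*$ corresponds to $k=k_*\equiv q/\theta$.

\subsection{The instability}\label{sec:inst}

Since $\cE$ increases with $\mu^2$, it suffices to treat $\delta$ slightly larger than $\delta_*$. We may then assume that $\delta<N$ and $2\delta-x_*\delta^2>q/2$.

Take $x_+=x_*$ and $a_i=a<1$ for all $i\le N$. These black holes are non-extreme, because $k_i>1$, and they approach extremality as $a\to1$. In this limit $k_i\to1$, and \eqref{Geta} gives $xG=\frac q2s^2+O(s^3)$. Near $s=0$ the limiting integrand of \eqref{Is} is therefore
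\begin{equation}
2q\,s^2u_s^2-(2\delta-x_*\delta^2)\,u^2 .
\end{equation}
The constant in Hardy's inequality $4\int s^2u_s^2\ge\int u^2$ is sharp, and the inequality is invariant under rescaling $s$. So there is a smooth $u(x)$, with compact support in $x>x_*$, for which the limit of $\cI[u]$ is negative.

Fix this $u$ and divide \eqref{identity} by $\int W^{-\delta}d\Omega$. As $a\to1$, $M$ has a positive limit and $U$ stays bounded on the support of $u$. The second term of \eqref{identity} therefore drops out provided that
\begin{equation}\label{ratio}
\int W^{-\delta-1}d\Omega\Big/\int W^{-\delta}d\Omega\ \longrightarrow\ 0 .
\end{equation}
For odd $d$ this is immediate, since $W=1/\Xi$. For even $d$ we have $\Xi W=1-a^2\nu^2$, with $\nu=\nu_{N+1}$, and the measure is proportional to $(1-\nu^2)^{N-1}d\nu$. The ratio is at most a constant times $\int W^{-1}(1-\nu^2)^{N-1-\delta}d\nu$. Here $W^{-1}\le1$ tends to zero for $|\nu|<1$, and the remaining factor is integrable because $\delta<N$. Dominated convergence gives \eqref{ratio}.

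Thus $\cE[fu]<0$ for $a$ close to $1$, and by continuity for all nearby parameters. This proves the first half of Theorem~\ref{thm1}.

\section{Hairy black holes}\label{sec:hair}

\subsection{Hairy black hole ansatz. Equations of motion}\label{sec:ansatz}

The horizon and the rotation axes are most easily handled on the quasi-Euclidean section \cite{BMY}, where they are interior points of a smooth manifold. For $p\in\cP$ put
\begin{equation}\label{wick}
\tau=\ii\kappa t,\qquad \psi_i=\phi_i-\Omega_it,\qquad x=x_++|z|^2,\qquad z=|z|e^{\ii\tau},
\end{equation}
and regard $\tau$ and $\psi_i$ as real angles. This turns \eqref{MP} into a complex metric $g_p$ on the fixed manifold $X=\R^2\times S^{d-2}$. We compactify $X$ to $\bar X$ using a defining function $\rho$ equal to $1/|z|$ near infinity.

Dropping the shift from $g_p$ leaves a real Riemannian metric $\hat g_p$, the sum of $\kappa^{-2}\cN^2d\tau^2$ and the metric of a slice of constant $t$. The two are related by
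\begin{equation}\label{J}
g_p=\hat g_p(J\,\cdot\,,J\,\cdot\,),\qquad J=1+\ii\sum_iw^i\,d\tau\otimes\partial_{\psi_i},\qquad w^i=\frac{\omega^i-\Omega_i}{\kappa}.
\end{equation}
By \eqref{lapse}, the coefficients of $(d|z|)^2$ and of $|z|^2d\tau^2$ in $\hat g_p$ are analytic in $|z|^2$, and both equal $U/(xV_x)$ at $z=0$. Also $w^i=O(|z|^2)$. Hence $\hat g_p$ and the one-forms $w^id\tau$ are smooth at $z=0$. The tensors $\rho^2\hat g_p$ and $J$ extend smoothly and non-degenerately to $\bar X$, with $|d\rho|^2=1$ on the boundary, so $\hat g_p$ is asymptotically hyperbolic. Their components are jointly analytic in position and $p$, both near the boundary and in the interior. They therefore depend analytically on $p$ in every $C^k(\bar X)$.

A tensor will be called \emph{invariant} if it is preserved by the rotations of $\tau$ and the $\psi_i$, and by the simultaneous reversal of all these angles. It will be called \emph{physical} if, in addition, complex conjugation acts on it as the reflection $\tau\to-\tau$ does. The metric $g_p$ is physical. We work in the weighted H\"older spaces $C^{k,\alpha}_\sigma=\rho^\sigma C^{k,\alpha}$ of Ref.~\cite{Lee}, with $0<\alpha<1$. Different $\hat g_p$ define equivalent norms on them, and $J^{\pm1}$ act on them boundedly.

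Our ansatz is $g=g_p+h$ and $\Phi=\epsilon\varphi$, with $h$ and $\varphi$ physical and in $C^{3,\alpha}_{n/2}$. We fix the gauge by DeTurck's method (see Ref.~\cite{HKW}), using $\xi^a=g^{bc}(\Gamma^a_{bc}(g)-\Gamma^a_{bc}(g_p))$. As is usual in bifurcation theory \cite{CR}, we divide the scalar equation by the amplitude. For the moment we also treat $\lambda=-\mu^2$ as an unknown. With $\zeta=\epsilon^2$ and $o$ a fixed point of $X$, the system is
\begin{subequations}\label{system}
\begin{align}
&R_{ab}+n\,g_{ab}-\nabla_{(a}\xi_{b)}=\zeta\Big(\frac12\,\partial_a\varphi\,\partial_b\varphi-\frac{\lambda\varphi^2}{2(d-2)}\,g_{ab}\Big),\label{sysa}\\
&\nabla^2\varphi+\lambda\varphi=0,\qquad \varphi(o)=1 .\label{sysb}
\end{align}
\end{subequations}
Two linear operators built from $g_p$ will matter:
\begin{equation}
P_p=\Delta_L+2n\ \text{ on symmetric 2-tensors},\qquad Q_p=-\nabla^2+n\ \text{ on one-forms}.
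\end{equation}
Here $\Delta_L$ is the Lichnerowicz operator. The linearization of the left side of \eqref{sysa} at $h=0$ is $\frac12P_p$, and $Q_p$ will be used to show that $\xi=0$.

\subsection{The linearized equations}\label{sec:fred}

We use the following theorem of Lee \cite[Theorem C, Propositions D and E]{Lee}. On a smooth asymptotically hyperbolic Riemannian $(n+1)$-manifold, $\Delta_L+2n$ on symmetric 2-tensors and $-\nabla^2+n$ on one-forms are Fredholm of index zero from $C^{k+2,\alpha}_\sigma$ to $C^{k,\alpha}_\sigma$ for $0<\sigma<n$. For $\Delta>n/2$, the same holds for $-\nabla^2+\mu^2$ on functions when $\delta<\sigma<\Delta$. In each case the kernel equals the $L^2$ kernel. The essential spectrum of $-\nabla^2$ on functions is $[n^2/4,\infty)$.

\subsubsection{The scalar field}

On invariant functions, the Laplacians of $g_p$ and $\hat g_p$ both equal $L$. Let $\lambda_0(p)$ be the bottom of the $L^2$ spectrum of $-\nabla^2$ for $\hat g_p$. It is continuous in $p$ by the Rayleigh principle. When $\lambda_0(p)<n^2/4$ it is an isolated simple eigenvalue, whose eigenfunction is positive and hence invariant. It is then analytic in $p$ by perturbation theory \cite[Chapter VII]{Kato}. A positive $L^2$ eigenfunction must be the ground state, so
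\begin{equation}
\cC_\Delta=\{p\in\cP:\lambda_0(p)=-\mu^2\}.
\end{equation}
For Schwarzschild-AdS, $\lambda_0=n^2/4$, because the energy is non-negative down to the BF bound \cite{Holzegel}, \cite[Section 6.2]{DMRS}. By Section~\ref{sec:inst}, for each $\Delta<\Delta_*$ there is a $p$ with $\lambda_0(p)<-\mu^2$.

\subsubsection{The metric}

If the generator of the horizon becomes spacelike somewhere, $P_p$ and $Q_p$ are not elliptic. We claim that, for every $p\in\cP$ and $0<\sigma<n$, they are nevertheless Fredholm \emph{on invariant tensors} of weight $\sigma$.

To see this, work first where the rotations act freely. Choose a local $\hat g_p$-orthonormal frame $e_A$ commuting with $\partial_\tau$ and the $\partial_{\psi_i}$. Then
\begin{equation}
\tilde e_A=J^{-1}e_A=e_A-\ii\sum_iw^i\,d\tau(e_A)\,\partial_{\psi_i}
\end{equation}
is $g_p$-orthonormal, and acts on rotation-invariant functions exactly as $e_A$ does. The commutators are related by
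\begin{equation}
J[\tilde e_A,\tilde e_B]=[e_A,e_B]+F(e_A,e_B),\qquad F=-\ii\sum_id(w^id\tau)\otimes\partial_{\psi_i}.
\end{equation}
By the Koszul formula, the connection coefficients of the two metrics, in their respective frames, differ by linear combinations of the components of $F$. So, after identifying tensors by means of $J$, the covariant derivatives of $g_p$ and $\hat g_p$ differ on invariant tensors by an algebraic term linear in $F$. This is a tensor identity, and it extends by continuity to the horizon and the axes.

Now $F$ is a smooth $(1,2)$-tensor on $\bar X$, so $F$ and all its covariant derivatives have norm $O(\rho)$. The curvature tensors of both metrics also differ from the form of constant curvature $-1$ by $O(\rho)$, together with all their derivatives. It follows that, on invariant tensors, $P_p$ and $Q_p$ are conjugate by $J$ to the corresponding operators of $\hat g_p$, plus first order operators with smooth $O(\rho)$ coefficients. The latter gain one derivative and one power of $\rho$, so they are compact. The operators of $\hat g_p$ are Fredholm by Lee's theorem. They remain so on the invariant subspace, because they commute with averaging over the symmetry group. This proves the claim.

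Call $p$ \emph{regular} if $P_p$ and $Q_p$ are invertible on invariant tensors of weight $n/2$. This is an open condition. We cannot expect it to hold everywhere: for $d\ge6$, stationary zero modes have been found numerically \cite{DFMS}. However, some Schwarzschild-AdS black hole $p_S$ is regular. Indeed, at $a_i=0$ the metric is Riemannian and $Q_p$ is a positive operator, and the Appendix shows that $P_p$ has no $L^2$ kernel for a suitable radius. By Lee's theorem, both operators are invertible at $p_S$ for every weight $0<\sigma<n$. Since $\cP$ is connected, their index vanishes for all $p$ and all such weights.

An analytic family of Fredholm operators on an interval which is injective at one point is injective outside a discrete set. (Locally the problem reduces to a finite matrix with analytic entries.) Since $P_p$ and $Q_p$ are analytic in $p$, we conclude that
\begin{equation}\label{finite}
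\parbox{0.82\textwidth}{\emph{on a compact polynomial path in $\cP$ that contains a regular point, all but finitely many points are regular.}}
\end{equation}
Any $p\in\cP$ can be joined to $p_S$ by such a path, so the regular points are dense.

\subsection{Construction of the solution}\label{sec:constr}

We now show that \emph{a regular point $p_0\in\cC_\Delta$ at which $d\lambda_0\neq0$ is a branch point}.

\subsubsection{Solving the gauge-fixed system}

For small $h$, the system \eqref{system} defines an analytic map of $(h,\varphi,\lambda;p,\zeta)$ into physical tensors in $C^{1,\alpha}_{n/2}$, together with a real number. Indeed, it is rational in $g$, polynomial in $\varphi$ and the derivatives of the fields, and it commutes with diffeomorphisms preserving $g_p$ and with conjugation combined with $\tau\to-\tau$. It is solved at $(p,\zeta)=(p_0,0)$ by $h=0$, $\lambda=\lambda_0(p_0)$ and the ground state $\varphi_0$.

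The derivative with respect to $(h,\varphi,\lambda)$ at this solution is triangular. Its diagonal blocks are $\frac12P_{p_0}$ and
\begin{equation}
(\dot\varphi,\dot\lambda)\mapsto\big((L+\lambda_0)\dot\varphi+\dot\lambda\varphi_0,\ \dot\varphi(o)\big).
\end{equation}
The first is invertible by assumption. For the second, Lee's theorem shows that $L+\lambda_0$ has kernel $\R\varphi_0$, and that $\varphi_0$ has every weight below $\Delta$. Since $\Delta>n/2$, we may integrate by parts to see that the range is orthogonal to $\varphi_0$. The index is zero, so the range is exactly the orthogonal complement. As $\varphi_0(o)\ne0$, the second block is invertible too.

The implicit function theorem now gives a solution $(h,\varphi,\lambda)$, analytic in $(p,\zeta)$ near $(p_0,0)$. By uniqueness, $h=0$ when $\zeta=0$.

\subsubsection{Einstein's equations and regularity}

The Bianchi identity and \eqref{sysb} imply $\nabla^2\xi_a+R_a{}^b\xi_b=0$. Here $\xi$ is invariant and lies in $C^{2,\alpha}_{n/2}$, and the operator is close in norm to $-Q_{p_0}$. Hence $\xi=0$. For $\zeta=\epsilon^2$, the pair $(g,\epsilon\varphi)$ therefore solves \eqref{EKG} with $\mu^2=-\lambda$.

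The principal part of \eqref{system} is $g^{ab}\partial_a\partial_b$ acting on each component. Write $g=g'(J\,\cdot\,,J\,\cdot\,)$, so that $g'$ is uniformly close to $\hat g_p$. Every term of $g^{ab}-g'^{ab}$ contains a factor $\partial_{\psi_i}$, and so contributes only lower order terms on invariant fields. The system is thus equivalent to an elliptic one with principal part $g'^{ab}\partial_a\partial_b$. Schauder theory shows that $h$ and $\varphi$ are smooth on $X$.

\subsubsection{Behaviour at infinity}

Eq.~\eqref{sysa} expresses $P_ph$ as a sum of terms at least quadratic in $(h,\varphi)$, so $P_ph\in C^{1,\alpha}_n$. For $n/2<\sigma<n$, the operator $P_p$ is injective at weight $\sigma$ and has index zero, so it is invertible. Hence $h\in C^{3,\alpha}_\sigma$ for every $\sigma<n$.

Next let $\delta<\Delta$ be the exponents belonging to $\mu^2=-\lambda$. On invariant functions, $\nabla^2$ acts as a real elliptic operator whose coefficients differ from those of the Laplacian of $\hat g_p$ by $O(\rho^{n/2})$. Therefore
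\begin{equation}
(-\nabla^2+\mu^2)\rho^\sigma=(\Delta-\sigma)(\sigma-\delta)\rho^\sigma+O(\rho^{\sigma+1}).
\end{equation}
In a collar $\rho\le\rho_1$, which can be chosen uniformly in the parameters, $\rho^\Delta-\rho^{\Delta+1/2}$ is a supersolution and $\rho^\Delta+\rho^{\Delta+1/2}$ is a subsolution. For $\delta<\sigma<n/2$, the function $\rho^\sigma$ is a positive strict supersolution and $\varphi=o(\rho^\sigma)$, so the comparison principle applies in the collar. On the compact set $\rho\ge\rho_1$, $\varphi$ is positive because it is close to $\varphi_0$. It follows that $\rho^{-\Delta}\varphi$ lies between two positive constants.

In particular, at $\zeta=0$ the function $\varphi$ is a positive $L^2$ eigenfunction, so $\lambda(p,0)=\lambda_0(p)$. We can now restore the prescribed mass. Choose a vector $e$ with $d\lambda_0(e)\ne0$ at $p_0$. For $p'\in\cC_\Delta$ near $p_0$ and small $\epsilon$, the equation
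\begin{equation}
\lambda(p'+\beta e,\epsilon^2)=-\mu^2
\end{equation}
has a unique small solution $\beta(p',\epsilon^2)$, which is analytic and vanishes at $\epsilon=0$. Taking $p=p'+\beta e$ gives the required family.

\subsubsection{Return to Lorentzian signature}

Invariance forbids terms in $g$ that mix the angles $\tau,\psi_i$ with the other coordinates. Since $g$ is physical, the components $g_{\tau\psi_i}$ are imaginary and all the others are real. Undoing \eqref{wick} therefore gives a real metric. It solves \eqref{EKG}, because a constant linear substitution of coordinates on which nothing depends preserves the equations, even when it is complex. As $h$ is small, the slices of constant $t$ remain spacelike and $g^{tt}<0$, so the metric is Lorentzian.

A smooth symmetric tensor invariant under rotations of $z$ is built from $dz\,d\bar z$, $\bar z\,dz$, $z\,d\bar z$ and tensors on the sphere, with coefficients smooth in $|z|^2\ge0$. Undoing \eqref{wick} replaces $z$ and $\bar z$ by the Kruskal coordinates $z_\mp=|z|e^{\mp\kappa t}$. So the solution is smooth and non-degenerate on the closed quadrant $z_\pm\ge0$. The boundary of the quadrant is a bifurcate Killing horizon of
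\[
\partial_t+\sum_i\Omega_i\partial_{\phi_i}=\kappa(z_+\partial_{z_+}-z_-\partial_{z_-}).
\]
Finally, some $a_i$ is non-zero at $p_0$, because $\lambda_0=n^2/4$ in the static case. The corresponding Komar integral over the horizon is non-zero, and remains so nearby. This establishes (i)--(iv).

\subsection{Phase diagram}

It remains to find regular points of $\cC_\Delta$ at which $d\lambda_0\ne0$. Recall that $-\mu^2=\Delta(n-\Delta)$.

Fix $n/2<\Delta_1<\Delta_2<\Delta_*$. By Section~\ref{sec:inst} there is a $p_1$ with $\lambda_0(p_1)<\Delta_2(n-\Delta_2)$. Join $p_S$ to $p_1$ by a polynomial path in $\cP$. Along it, $\lambda_0$ takes the value $\Delta(n-\Delta)$ for every $\Delta\in[\Delta_1,\Delta_2]$. By \eqref{finite}, only finitely many points of the path fail to be regular. The restriction of $\lambda_0$ to the path is analytic near the compact set where $\lambda_0\le\Delta_1(n-\Delta_1)$, so it has only finitely many critical values there. Hence, for all but finitely many $\Delta\in[\Delta_1,\Delta_2]$, the path meets $\cC_\Delta$ at a regular point with $d\lambda_0\ne0$. This proves Theorem~\ref{thm2}(a).

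For part (b), choose a countable dense set of regular points, and consider the straight segments in $\cP$ with both ends in this set. Discard $\Delta$ if $\Delta(n-\Delta)$ is
\begin{itemize}
\item the value of $\lambda_0$ at a non-regular point of one of the segments,
\item a critical value of $\lambda_0$ along one of the segments, or
\item a local maximum or minimum value of $\lambda_0$ on $\cP$.
\end{itemize}
Only countably many values are discarded. For the third type, note that each is the extreme value of $\lambda_0$ on some ball with rational centre and radius.

For any other $\Delta$, every ball in $\cP$ around a point of $\cC_\Delta$ contains open sets on which $\lambda_0+\mu^2$ has either sign. One of our segments joins these sets inside the ball, and it crosses $\cC_\Delta$ at a regular point with $d\lambda_0\ne0$. Such points are thus dense in $\cC_\Delta$, and they form an open subset of it. This completes the proof of Theorem~\ref{thm2}.

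\section{Stability results}\label{sec:stab}

\subsection{Introduction}

We now prove the second half of Theorem~\ref{thm1}. As in Refs.~\cite{Holzegel,DMRS}, the tool is a Hardy inequality. Throughout this section $\delta=\delta_*$ and $m=1+\delta_*$. We shall show that $\cI[u]\ge0$ whenever \eqref{sub} holds. Eq.~\eqref{identity} then gives
\begin{equation}\label{coercive}
\cE[\Phi]\ \ge\ \delta_*^2\int\frac{\Phi^2}{(1+x)W}\,U\,dx\,d\Omega
\end{equation}
for $\Delta=\Delta_*$, and hence for all larger $\Delta$. This excludes growing solutions. By density, \eqref{coercive} also holds for any invariant $L^2$ eigenfunction of $\hat g_p$, so it excludes time-independent solutions as well.

Put $c=2\delta-\delta^2x_+$, so that $2\delta-\delta^2x\le c$ outside the horizon. If $c\le0$ there is nothing to prove. Otherwise, define the comparison function
\begin{equation}
K=\frac{2\,[(1+\eta)^b-1-b\eta]}{b(b-1)},\qquad b=\frac{d+1}{2}.
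\end{equation}
By \eqref{Is}, it is enough to prove the two inequalities
\begin{equation}\label{two}
\int_0^\infty e^{-ms}(4Ku_s^2-u^2)\,ds\ge0,\qquad\quad xG\ge cK .
\end{equation}

\subsection{A Hardy inequality}

We first show that
\begin{equation}\label{Klower}
K\ge\tfrac12s^2(1+e^{ms}).
\end{equation}
Expanding in $s$ gives
\begin{equation}
K=2s^2\sum_{j\ge0}\frac{M_j}{j+2}\,\frac{s^j}{j!},\qquad M_j=\frac1{b-1}\int_1^bv^j\,dv .
\end{equation}
The $j=0$ terms on the two sides of \eqref{Klower} agree, so we need $M_j\ge(j+2)m^j/4$ for $j\ge1$.

Now $M_j$ is at least the mean of $v^j$ over $[m/2,3m/2]$. For $d=4$ this holds because $m=4-\sqrt6$, so each endpoint of $[1,5/2]$ exceeds the corresponding endpoint of that interval. For $d\ge5$, Eq.~\eqref{dbound} gives $m\le(b+1)/2\le b-1$. Thus $[1,b]$ has both the larger midpoint and the larger length, and the mean of $v^j$ increases with each of these, by the binomial expansion about the midpoint. Keeping the first two non-zero terms of this expansion for $[m/2,3m/2]$,
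\begin{equation}
\frac{M_j}{m^j}\ge1+\frac{j(j-1)}{24}=\frac{j+2}4+\frac{(j-3)(j-4)}{24}\ge\frac{j+2}{4},
\end{equation}
since $j$ is an integer. This proves \eqref{Klower}.

Integration by parts and the Schwarz inequality give
\begin{equation}
2\int u^2ds=-4\int s\,uu_s\,ds\le\int\Big(4Ke^{-ms}u_s^2+\frac{s^2e^{ms}}{K}\,u^2\Big)ds .
\end{equation}
By \eqref{Klower}, $2-s^2e^{ms}/K\ge2/(1+e^{ms})\ge e^{-ms}$. The first inequality in \eqref{two} follows.

\subsection{Comparison with the limiting black hole}

Since $x=x_+(1+k\eta)$ and $x_+=1/(k-1)$, the second inequality in \eqref{two} is equivalent to
\begin{equation}\label{HC}
H\equiv(1+k\eta)\,G\ \ge\ C(k)\,K,\qquad C(k)=2\delta(k-1)-\delta^2 .
\end{equation}
By \eqref{dstar}, $C(k_*)=q(k_*-1)/2=nk_*/4$.

\paragraph{The limiting case $k=k_*$, $k_i=1$.}
Here $H$ equals
\[
H_*=(1+k_*\eta)^{1-\theta}(1+\eta)^q-1-k_*\eta .
\]
For odd $d$ we have $k_*=q=b$, and $H_*=C(k_*)K$ identically. For even $d$ we have $k_*=2q$ and $b=q+\frac12$. Both sides of \eqref{HC} vanish at $\eta=0$ together with their first derivatives, so it suffices to compare second derivatives in $\eta$. With $\beta=\sqrt{(1+2q\eta)/(1+\eta)}\ge1$,
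\begin{equation}
H_*''=q(1+\eta)^{b-2}\Big[(q-1)\beta+\frac{2q}{\beta}-\frac{q}{\beta^3}\Big],\qquad C(k_*)K''=q(2q-1)(1+\eta)^{b-2}.
\end{equation}
The square bracket exceeds $2q-1$ by
\[
(\beta-1)\Big[q-1-q\,\frac{\beta^2-\beta-1}{\beta^3}\Big].
\]
This is non-negative, because $(\beta^2-\beta-1)/\beta^3\le(\beta-1)/\beta^2\le1/4$ and $q\ge2$. Hence $H_*\ge C(k_*)K$ in every dimension.

\paragraph{Large black holes, $k\le k_*$.}
Here $x_+\ge x_*$. At fixed $\eta$, both $x=x_++(1+x_+)\eta$ and, by \eqref{Geta}, $G$ are at least as large as in the limiting case. The constant $c$ is no larger than in that case. So $xG\ge cK$.

\paragraph{Small black holes, $k>k_*$.}
Write $k=(1+y)k_*$ with $y>0$. Then
\begin{equation}\label{Cratio}
C(k)=\Big(1+\frac{8\delta}{n}\,y\Big)C(k_*).
\end{equation}
Since $k_i,k_j\ge1$, we have $(1+k_i\eta)(1+k_j\eta)\ge(1+\eta)(1+(k_i+k_j-1)\eta)$. Applying this repeatedly, and using $1+\sum_ik_i\ge\theta k=q(1+y)$, gives
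\begin{equation}
(1+\eta)\prod_{i=1}^N(1+k_i\eta)\ge(1+\eta)^q+qy\,\eta(1+\eta)^N .
\end{equation}
Therefore $H\ge A(D_1+D_2)$, where $A=(1+k\eta)^{1-\theta}$ and
\begin{equation}
D_1=(1+\eta)^q-1-q\eta+qy\,\eta\,[(1+\eta)^N-1],\qquad D_2=1+\theta k\eta-(1+k\eta)^\theta .
\end{equation}
Both $D_1$ and $D_2$ are non-negative, and $A(D_1+D_2)=H_*$ at $y=0$.

Comparing binomial coefficients shows that $q\eta[(1+\eta)^N-1]\ge2[(1+\eta)^q-1-q\eta]$. As $A$ does not decrease with $k$, the term $AD_1$ is at least $1+2y$ times its value at $y=0$. For odd $d$, $D_2=0$. For even $d$, $AD_2=\frac12A(A-1)^2$, and for $\eta>0$
\begin{equation}
k\,\partial_k\log(AD_2)=\frac{3A^2+2A-1}{2A^2}\ge\frac32 .
\end{equation}
So $AD_2$ is at least $(1+y)^{3/2}\ge1+\frac32y$ times its value at $y=0$. Altogether,
\begin{equation}
H\ge(1+2y)H_*\quad(d\text{ odd}),\qquad H\ge\big(1+\tfrac32y\big)H_*\quad(d\text{ even}).
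\end{equation}
By \eqref{dbound}, $8\delta/n$ is at most $2$ in the first case and at most $3/2$ in the second. Together with \eqref{Cratio} and $H_*\ge C(k_*)K$, this gives \eqref{HC}. The proof of Theorem~\ref{thm1} is complete.

\appendix

\section{A non-degenerate Schwarzschild-AdS black hole}

Section~\ref{sec:fred} requires one Euclidean Schwarzschild-AdS metric on which $P=\Delta_L+2n$ has no $L^2$ kernel. Chru\'sciel, Delay and Klinger \cite{CDK2} proved that, for $d=4$, this holds for all masses but one. They also proved that $P$ has no $L^2$ kernel on toroidal black holes in every dimension $d\ge4$, for a non-empty interval of masses. The spherical case with $d\ge5$ is treated for a range of masses in Klinger's preprint \cite{Klinger}. For completeness, we deduce what we need from the toroidal result.

Let $\pi$ be an irreducible representation of $SO(d-1)$, and restrict $P$ to the tensors in $C^{2,\alpha}_{n/2}$ of type $\pi$. This gives a Fredholm family, analytic in $r_+$. We shall show that it is injective for large $r_+$. It is then injective outside a discrete set of radii. There are countably many $\pi$, and any non-zero kernel contains an irreducible representation, so some radius has no kernel at all.

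Suppose instead that there are non-zero solutions of $Ph=0$, of type $\pi$, along a sequence $r_+\to\infty$. By Lee's theorem they decay faster than $r^{-n/2}$. The trace obeys $(-\nabla^2+2n)\operatorname{tr}h=0$, so it vanishes by the maximum principle. The curvature differs from that of hyperbolic space by $O((r_+/r)^n)$, uniformly for $r_+\ge1$. Kato's inequality and a direct calculation then give
\begin{equation}
\nabla^2|h|\ge-\Big(2+C\,\frac{r_+^n}{r^n}\Big)|h|\quad\text{where }h\ne0,\qquad
\nabla^2r^{-n/2}\le-\Big(\frac{n^2}{4}-\frac{C}{r^2}\Big)r^{-n/2},
\end{equation}
with $C$ independent of $r_+$. Since $n^2/4>2$, the maximum of $(r/r_+)^{n/2}|h|$ is attained at a bounded value of $r/r_+$. Normalize this maximum to one.

Based at these maxima, the metrics converge smoothly, along a subsequence, to the planar black hole on $\R^2\times\R^{d-2}$ with unit horizon radius. By elliptic estimates, a further subsequence of the $h$ converges to a non-zero solution of $Ph=0$ with $|h|\le r^{-n/2}$.

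A tensor of type $\pi$ equals the average of its rotations against a fixed smooth function on $SO(d-1)$, a multiple of the character. Hence its Lie derivative along any unit generator is bounded by a constant depending only on $\pi$, in the same weighted norm. The translations of $\R^{d-2}$ are limits of such generators divided by $r_+$. The limiting $h$ is therefore invariant under translations, and it descends to every toroidal quotient, where it lies in the $L^2$ kernel by Lee's theorem. Planar black holes of different masses are isometric, so we may choose the quotient to be one of those covered by Ref.~\cite{CDK2}. This is a contradiction.

\end{document}
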